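\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\okappa}{\overline{\kappa}}

\title{Gibbs states and metastates of the mean-field spherical model\\ in an arbitrary stationary ergodic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The infinite volume Gibbs states and metastates of the random field mean-field spherical model are known for independent fields under moment conditions. We treat every non-constant stationary ergodic field, with no assumption on moments or on mixing. The finite volume Gibbs states converge almost surely outside the spin glass phase and diverge almost surely inside it. In the spin glass phase there is a dichotomy. If the field is a coboundary, the Newman--Stein metastates converge almost surely to an explicit metastate which is carried by proper mixtures. For every other field, their almost sure limit points are exactly the probability measures on the two pure states. The proof rests on a theorem about ergodic sums: unless a centred ergodic sequence is a coboundary, the set of times at which its partial sums are positive has upper density one and lower density zero. We also determine the possible limits in distribution. Already for bounded mixing fields, the Aizenman--Wehr weight $1/2$ can be replaced by any number in $[0,1]$, and the arcsine law by any law on $[0,1]$. The coboundary criterion for almost sure convergence holds in every spin dimension.
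\end{abstract}

\tableofcontents

\section{Introduction}

The random field mean-field spherical model describes $n$ real spins on the sphere of radius $\sqrt n$, with a Curie--Weiss interaction and a quenched external field. When the field is centred and weak and the temperature is low, the model has two pure states, and the disorder decides anew in each volume which of them dominates. This paper describes that selection for a general stationary ergodic field.

The failure of finite volume Gibbs states to converge is called chaotic size dependence. Two substitutes for the missing limit are in use. The Aizenman--Wehr metastate \cite{AW} is obtained from the limiting joint law of the disorder and the Gibbs state. The Newman--Stein metastates \cite{NS} are the empirical measures of the sequence of Gibbs states. For the Curie--Weiss model in an independent Bernoulli field, these objects were computed by Amaro de Matos, Patrick and Zagrebnov \cite{APZ} and by K\"ulske \cite{Ku}.

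Koskinen \cite{Ko} solved the spherical model for independent identically distributed fields with a moment of order larger than four and a non-constant square. In the spin glass phase he proved chaotic size dependence, and showed that the Aizenman--Wehr metastate gives weight $1/2$ to each pure state. He also showed that the Newman--Stein metastates converge in distribution with an arcsine distributed weight, while almost surely they accumulate at every probability measure on the two pure states. Koskinen and K\"ulske \cite{KK1} extended this to vector-valued spins, and pointed out that their methods lower the moment conditions in the scalar case to order two or three. Both papers rely on the limit theorems for sums of independent variables.

Here we assume only that the field is stationary, ergodic and not constant. Theorem~\ref{thm:csd} gives the phases and the infinite volume Gibbs states. Our main results, Theorems~\ref{thm:aw} and~\ref{thm:ns}, give the metastates. They show that the decisive property is whether the field is a coboundary, that is, the discrete gradient of a stationary sequence. For a coboundary the Newman--Stein metastates converge almost surely, and the limit does not charge the pure states. For every other field their set of almost sure limit points is the one found in \cite{Ko}. In contrast, the weight $1/2$ and the arcsine law are not universal: Theorem~\ref{thm:range} shows that every weight and every law occurs. Theorem~\ref{thm:vector} extends the dichotomy to vector-valued spins.

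The proofs begin with a reduction of the Gibbs state to a function of the field sum $S_n$, which needs no rate of convergence. The difficulty is then to control the fraction of time during which $S_n$ is positive, when there is no limit theorem for $S_n$. This is done in Theorem~\ref{thm:occ}, which to our knowledge is new. The idea is that if this fraction stays away from zero, then a running quantile of the sums has a finite backward maximum, and this maximum solves the coboundary equation.

\subsection{Related works}

The closest work on dependent disorder is that of Formentin, K\"ulske and Reichenbachs \cite{FKR}. They construct Aizenman--Wehr metastates for mean-field models with finitely many spin values and a field generated by a finite Markov chain. For a degenerate chain in the Potts model they find a metastate which charges mixtures, and this is a precursor of our coboundary case. Spherical models with independent volume-scaled fields are studied in \cite{KK1,KK2}.

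The conclusion of Theorem~\ref{thm:occ} was known under distributional hypotheses. Conze and Le Borgne \cite{CL} study sojourn times in cones under Donsker's invariance principle, and Barrientos and Chavez \cite{BC} derive such oscillations from a weak form of the arcsine law. Theorem~\ref{thm:range} gives examples in which these hypotheses fail. That theorem is in the spirit of the result of Thouvenot and Weiss \cite{TW} that every law is a limit of normalized ergodic sums, although our construction has to control the whole path of the sums. The basic facts on cocycles that we use go back to Atkinson \cite{At}, Schmidt \cite{Sc}, and Aaronson and Weiss \cite{AaW}.

\subsection{Reading guide}

Section~\ref{sec:main} states the results, first for a deterministic field and then for a random one. Section~\ref{sec:proofs} contains the proofs. The appendix proves the auxiliary facts on ergodic sums. Beyond these we use only textbook results, chiefly the ergodic theorems of Birkhoff and Kingman.

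\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Fix an inverse temperature $\beta>0$ and a coupling constant $J>0$. For $h=(h_i)_{i\ge1}\in\R^\N$ let
\[
H_n^h[\phi]:=-\frac{J}{2n}\Big(\sum_{i=1}^n\phi_i\Big)^2-\sum_{i=1}^nh_i\phi_i .
\]
The finite volume Gibbs state $\mu_n^h$ has density proportional to $e^{-\beta H_n^h}$ with respect to the uniform measure on $\{\phi\in\R^n:\|\phi\|^2=n\}$. We regard it as a measure on $\R^\N$ by setting $\phi_i=0$ for $i>n$.

The space $\R^\N$ carries the product topology. For a Polish space $X$, the space $\M(X)$ of probability measures carries the weak topology and the Prokhorov metric $\dist$. We write $L(\{x_n\})$ for the set of limits of convergent subsequences of $\{x_n\}$. The set of infinite volume Gibbs states is $\mathcal G_\infty(h):=L(\{\mu_n^h\})$.

When $h$ is random, let $\mathcal K_n$ be the law of $(h,\mu_n^h)$. For a measurable map $h\mapsto\kappa^h\in\M(\M(\R^\N))$, let $\PP\otimes\kappa$ be the measure which acts by $F\mapsto\E\int\kappa^h(d\mu)F(h,\mu)$.

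\begin{definition}
If $\mathcal K_n\to\PP\otimes\kappa$ along a deterministic sequence of volumes, then $\kappa^h$ is the Aizenman--Wehr metastate along that sequence. The Newman--Stein metastates are
\[
\okappa_N^h:=\frac1N\sum_{n=1}^N\delta_{\mu_n^h}.
\]
\end{definition}

\subsection{Deterministic inhomogeneous external field}

Put
\[
S_n:=\sum_{i=1}^nh_i,\qquad m_n:=\frac{S_n}{n},\qquad \sigma_n^2:=\frac1n\sum_{i=1}^n(h_i-m_n)^2 .
\]
Following \cite{Ko}, call $h$ strongly varying if $(m_n,\sigma_n)\to(m,\sigma)\in\R\times(0,\infty)$. For such a field and $z=(x,y)$ in the open unit disc $B$, define
\begin{gather*}
\psi(z):=\frac{\beta J}{2}x^2+\beta(mx+\sigma y)+\frac12\ln(1-\|z\|^2),\\
\nu^{z,h}:=\bigotimes_{i\ge1}\mathcal N\Big(x+y\,\frac{h_i-m}{\sigma},\,1-\|z\|^2\Big),
\end{gather*}
where $\mathcal N(a,b)$ is the Gaussian law with mean $a$ and variance $b$. The mixed state parameter range is
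\begin{equation}\label{eq:MS}
m=0\qquad\text{and}\qquad r^2:=1-\frac{\sigma^2}{J^2}-\frac1{\beta J}>0 .
\end{equation}
In this range, with $r>0$, the two pure states and their mixtures are
\[
\nu_\pm^h:=\bigotimes_{i\ge1}\mathcal N\Big(\pm r+\frac{h_i}{J},\,\frac1{\beta J}\Big),\qquad
\nu_s^h:=\lambda(s)\nu_+^h+(1-\lambda(s))\nu_-^h,\qquad \lambda(s):=\frac1{1+e^{-2\beta rs}},
\]
where $s\in\overline\R:=[-\infty,\infty]$. The map $(h,s)\mapsto\nu_s^h$ is continuous. For fixed $h$ it is a homeomorphism of $\overline\R$ onto the segment joining $\nu_-^h$ to $\nu_+^h$.

\begin{lemma}\label{lem:det}
Let $h\in\R^\N$.
\begin{enumerate}
\item If $h$ is strongly varying and \eqref{eq:MS} fails, then $\psi$ has a unique maximizer $z^*$, and $\mu_n^h\to\nu^{z^*,h}$.
\item If $h$ is strongly varying and \eqref{eq:MS} holds, then $\dist(\mu_n^h,\nu_{S_n}^h)\to0$.
\item If $\sigma_n\to\infty$ and $m_n/\sigma_n\to0$, then $\mu_n^h\to\delta_0$.
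\end{enumerate}
\end{lemma}

\noindent
Part 1 is due to \cite{Ko}. Part 2 is proved there under assumptions on the rate of convergence of $(m_n,\sigma_n)$, and its formulation through tilted mixtures comes from \cite{KK1}. Since we cannot afford any rate, we give a complete proof in Section~\ref{sec:pfdet}.

\subsection{Stationary ergodic external field}

\begin{assumption}
{\rm(E)} The sequence $(h_i)_{i\ge1}$ is stationary and ergodic, and $h_1$ is not almost surely constant.
\end{assumption}

\noindent
We extend $h$ to a stationary sequence indexed by $\Z$, and write $\theta$ for the shift, so that $h_i\circ\theta=h_{i+1}$. Mixing always means mixing of $\theta$ in the sense of ergodic theory. If $\E h_1^2<\infty$, we set $m:=\E h_1$ and $\sigma^2:=\E(h_1-m)^2$. As in \cite{Ko}, the spin glass phase is the case in which $\E h_1^2<\infty$ and \eqref{eq:MS} holds.

\begin{definition}
The field is a coboundary if $h_1=g\circ\theta-g$ almost surely for some real random variable $g$.
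\end{definition}

\noindent
No integrability is required of $g$. By Lemma~\ref{lem:zero}, the field is a coboundary if and only if the laws of the sums $S_n$ are tight.

\subsubsection{Phases and chaotic size dependence}

\begin{theorem}\label{thm:csd}
Let $h$ satisfy {\rm(E)}. The following statements hold almost surely.
\begin{enumerate}
\item If $\E h_1^2=\infty$, then $\mu_n^h\to\delta_0$.
\item If $\E h_1^2<\infty$ and \eqref{eq:MS} fails, then $\mu_n^h\to\nu^{z^*,h}$.
\item In the spin glass phase,
\[
\mathcal G_\infty(h)=\Big\{\nu_s^h:\ s\in\overline{\{S_n:n\ge0\}}\Big\},
\]
where $S_0=0$ and the closure is taken in $\overline\R$. This set contains $\frac12(\nu_+^h+\nu_-^h)$ and at least one other state, so $\mu_n^h$ does not converge.
\end{enumerate}
\end{theorem}

\noindent
The proof is in Section~\ref{sec:pfcsd}. In the first two cases both metastates are the Dirac mass at the limit state, so from now on we work in the spin glass phase.

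\subsubsection{Construction of the Aizenman--Wehr metastate}

Two kinds of metastates appear. The first kind is
\[
\kappa_t^h:=t\,\delta_{\nu_+^h}+(1-t)\,\delta_{\nu_-^h},\qquad t\in[0,1].
\]
The second is defined when $h_1=g\circ\theta-g$. With $\pi$ the law of $g$, put
\[
\kappa_*^h:=\int_\R\pi(da)\,\delta_{\nu^h_{a-g}} .
\]
This metastate gives zero mass to the pure states, and it is not a Dirac mass because $g$ is not constant. Theorem~\ref{thm:ns} shows that it is a function of $(h_i)_{i\ge1}$ alone.

\begin{theorem}\label{thm:aw}
Let $h$ satisfy {\rm(E)}, and suppose that the model is in the spin glass phase.
\begin{enumerate}
\item If $h$ is a coboundary, then $\frac1N\sum_{n=1}^N\mathcal K_n\to\PP\otimes\kappa_*$, and no Aizenman--Wehr metastate along any subsequence charges the pure states. If $h$ is also mixing, then $\mathcal K_n\to\PP\otimes\kappa_*$.
\item If $h$ is not a coboundary, there is a deterministic set $D\subset\N$ of density one along which $|S_n|\to\infty$ in probability. If $h$ is mixing, one can take $D=\N$. Along any such set,
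\[
\dist(\mathcal K_n,\PP\otimes\kappa_{p_n})\to0,\qquad p_n:=\PP(S_n>0).
\]
Thus the Aizenman--Wehr metastate exists along a subsequence of $D$ if and only if $p_n$ has a limit $p$ along it, and the metastate is then $\kappa_p^h$.
\end{enumerate}
\end{theorem}

\noindent
The proof is in Section~\ref{sec:pfmeta}.

\subsubsection{Convergence of the Newman--Stein metastates}

Let
\[
T_N:=\frac1N\sum_{n=1}^N\ind(S_n>0).
\]
The next theorem does not refer to the spin model. It takes the place of the arcsine law and the Hewitt--Savage law in the argument of \cite{Ko}.

\begin{theorem}\label{thm:occ}
Let $h$ be stationary, ergodic, integrable and centred. If $h$ is not a coboundary, then almost surely
\[
\liminf_{N\to\infty}T_N=0\qquad\text{and}\qquad\limsup_{N\to\infty}T_N=1 .
\]
\end{theorem}

\noindent
The proof is in Section~\ref{sec:pfocc}. The exception is necessary, since for a coboundary $T_N$ converges by the ergodic theorem.

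\begin{theorem}\label{thm:ns}
Let $h$ satisfy {\rm(E)}, and suppose that the model is in the spin glass phase.
\begin{enumerate}
\item If $h$ is a coboundary, then almost surely $\okappa_N^h\to\kappa_*^h$, and the support of $\kappa_*^h$ is $\mathcal G_\infty(h)$.
\item If $h$ is not a coboundary, then almost surely $\dist(\okappa_N^h,\kappa_{T_N}^h)\to0$ and
\[
L(\{\okappa_N^h\})=\{\kappa_t^h:t\in[0,1]\}.
\]
Moreover, $(h,\okappa_N^h)$ converges in distribution along a deterministic subsequence if and only if $T_N$ does. The limit is then $(h,\kappa_\alpha^h)$, where $\alpha$ is independent of $h$ and has the limit law of $T_N$.
\end{enumerate}
In particular, the Newman--Stein metastates converge with positive probability if and only if the field is a coboundary.
\end{theorem}

\noindent
The proof is in Section~\ref{sec:pfmeta}.

Suppose that the sums satisfy Donsker's invariance principle with a non-degenerate limit. Then $|S_n|\to\infty$ in probability, $p_n\to1/2$, and $T_N$ converges to the arcsine law. The metastates found in \cite{Ko} therefore persist for all such fields. These include the independent fields and the ergodic martingale differences of finite variance.

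\subsubsection{Range of the limiting weights}

The theorems above leave the weight $p$ and the law of $\alpha$ undetermined. Nothing more can be said about them in general.

\begin{theorem}\label{thm:range}
Let $\beta,J,\sigma>0$ satisfy $r^2>0$, and let $\mathcal L$ be any probability measure on $[0,1]$, with mean $p$. There is a bounded, centred, stationary and mixing field of variance $\sigma^2$, which is not a coboundary, such that
\[
\mathcal K_n\to\PP\otimes\kappa_p\qquad\text{and}\qquad (h,\okappa_N^h)\to(h,\kappa_\alpha^h)\ \text{ in distribution},
\]
where $\alpha$ has law $\mathcal L$ and is independent of $h$. There is also one such field for which, for every $\mathcal L$, these two limits hold along a suitable subsequence.
\end{theorem}

\noindent
The proof is in Section~\ref{sec:pfrange}. The last statement shows that the Aizenman--Wehr metastate need not exist along the full sequence, even for a bounded mixing field. For $\mathcal L=\delta_{1/2}$ we obtain a field whose Newman--Stein metastates converge in probability to its Aizenman--Wehr metastate $\kappa_{1/2}^h$. By Theorem~\ref{thm:ns} they still accumulate almost surely at every $\kappa_t^h$.

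\subsubsection{Vector-valued spins}

In the model of \cite{KK1}, the spins and the fields take values in $\R^d$, products in $H_n^h$ become inner products, and the constraint is $\sum_{i\le n}\|\phi_i\|^2=n$. For a centred field put $\sigma^2:=\E\|h_1\|^2$, and now let $r^2:=1-\sigma^2/J^2-d/(\beta J)$. If $r^2>0$, the pure states are
\[
\nu_{\infty u}^h:=\bigotimes_{i\ge1}\mathcal N\Big(ru+\frac{h_i}{J},\,\frac{1}{\beta J}\mathrm{Id}\Big),\qquad u\in\mathbb S^{d-1}.
\]

\begin{theorem}\label{thm:vector}
Let $h$ be a stationary, ergodic and centred $\R^d$-valued field with $\sigma>0$ and $r^2>0$. Almost surely, $\mu_n^h$ does not converge. If every coordinate of $h$ is a coboundary, then $\okappa_N^h$ converges almost surely to a metastate which does not charge the pure states. Otherwise $\okappa_N^h$ diverges almost surely, and all its limit points are carried by the pure states.
\end{theorem}

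\noindent
The proof is in Section~\ref{sec:pfvector}.

\subsubsection{Summary and remarks}

The results for scalar spins are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{The spin glass phase for a stationary ergodic field}\label{tab}
\medskip
\begin{tabular}{|l|c|c|}
\hline
 & Coboundary & Not a coboundary\\
\hline
Chaotic size dependence & yes & yes\\
Aizenman--Wehr metastate (mixing field) & $\kappa_*^h$ & $\kappa_p^h$, if $p_n\to p$\\
Almost sure limit points of $\okappa_N^h$ & $\kappa_*^h$ only & all $\kappa_t^h$, $t\in[0,1]$\\
Limit of $\okappa_N^h$ in distribution & $\kappa_*^h$ & $\kappa_\alpha^h$, if $T_N\to\alpha$\\
\hline
\end{tabular}
\end{table}

Both columns contain simple examples. Let $h_i=\eta_i-\eta_{i-1}$, where the $\eta_i$ are independent centred Gaussian variables of variance $\sigma^2/2$. This field is a mixing coboundary with $g=\eta_0$. Its metastate has no atoms, and its support is the whole segment between the pure states. An independent Gaussian field with the same single-site law has the metastate $\kappa_{1/2}^h$.

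A centred field with values $\pm\sigma$ is never a coboundary if $\theta^2$ is ergodic, since otherwise $\exp(\mathrm{i}\pi g/\sigma)$ would be an eigenfunction of $\theta$ with eigenvalue $-1$. This covers the quasi-periodic field $h_i=\sigma\operatorname{sign}\sin2\pi(U+i\vartheta)$, with $U$ uniform on $[0,1]$ and $\vartheta$ any irrational number. By the Denjoy--Koksma inequality, $|S_n|\le4\sigma$ whenever $n$ is the denominator of a convergent of $\vartheta$. Along these volumes no Aizenman--Wehr metastate charges the pure states. Hence the set $D$ in Theorem~\ref{thm:aw} cannot be omitted.

For $d\ge2$, Theorem~\ref{thm:vector} decides whether the Newman--Stein metastates converge. We do not determine their set of limit points in that case.

\section{Proofs of results}\label{sec:proofs}

We omit the superscript $h$ when no confusion can arise.

\subsection{Asymptotics of the finite volume Gibbs states}\label{sec:pfdet}

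\begin{proof}[Proof of Lemma~\ref{lem:det}]
We start from the representation used in \cite{Ko}. Let $n$ be large, so that $\sigma_n>0$, and put $e_i^n:=(h_i-m_n)/\sigma_n$. The vectors $(1,\dots,1)$ and $e^n$ are orthogonal and have length $\sqrt n$. A uniform point of the sphere can therefore be written as
\begin{equation}\label{eq:rep}
\phi_i=x+y\,e_i^n+\sqrt{1-\|z\|^2}\,\zeta_i^n .
\end{equation}
Here $z=(x,y)\in B$ has density proportional to $(1-\|z\|^2)^{(n-4)/2}$. The vector $\zeta^n$ is independent of $z$, and is uniform on the sphere of radius $\sqrt n$ in the orthogonal complement of the two vectors. Since $-H_n=\frac{nJ}2x^2+S_nx+n\sigma_ny$, the same representation holds under $\mu_n$, with the law of $z$ replaced by
\begin{equation}\label{eq:rho}
\rho_n(dz)\propto\exp\Big(\frac{n\beta J}2x^2+\beta S_nx+n\beta\sigma_ny\Big)(1-\|z\|^2)^{(n-4)/2}\,dz .
\end{equation}

In all three cases $e_i^n$ has a finite limit $e_i$ for each $i$. It equals $(h_i-m)/\sigma$ in the first two cases and $0$ in the third. Let $\gamma=(\gamma_i)$ be independent standard Gaussian variables, and let $\Pi$ be the projection of $\R^n$ onto the above complement. We may take $\zeta^n=\sqrt n\,\Pi\gamma/\|\Pi\gamma\|$. Now $\|\Pi\gamma\|^2/n\to1$ in probability, and $\gamma_i-(\Pi\gamma)_i$ is centred with variance $(1+(e_i^n)^2)/n\to0$. So $\zeta_i^n\to\gamma_i$ in probability. Consequently, if $\rho_n\to\rho$ on the closed disc along a subsequence, then along that subsequence $\mu_n$ converges to the law of
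\begin{equation}\label{eq:lim}
\big(x+y\,e_i+\sqrt{1-\|z\|^2}\,\gamma_i\big)_{i\ge1},
\end{equation}
where $z$ has law $\rho$ and is independent of $\gamma$.

Let $h$ be strongly varying. The density \eqref{eq:rho} is proportional to $\exp((n-4)\psi+o(n))$, with an error that is uniform on $B$. The function $\psi$ is continuous and tends to $-\infty$ at the boundary. If $V$ is a neighbourhood of its set of maximizers, then $\psi\le\max\psi-2\delta$ outside $V$ for some $\delta>0$. Since $\psi\ge\max\psi-\delta$ on a set of positive area, we get $\rho_n(B\setminus V)\le e^{-\delta n+o(n)}$.

To find the maximizers we may assume $m\ge0$, by symmetry. On $\{x\ge0\}$ substitute $w=x^2$. The function
\[
\frac{\beta J}2w+\beta m\sqrt w+\beta\sigma y+\frac12\ln(1-w-y^2)
\]
is strictly concave on the convex set $\{w\ge0,\ w+y^2<1\}$, so it has a unique maximizer $(w^*,y^*)$. If $m>0$, then $\psi(x,y)<\psi(-x,y)$ for $x<0$, so $\psi$ has a unique maximizer. If $m=0$, the maximizers of $\psi$ are $(\pm\sqrt{w^*},y^*)$. In that case $w^*>0$ exactly when there is an interior critical point. The critical point equations are $1-w-y^2=1/(\beta J)$ and $y=\sigma/J$, and they have a solution with $w>0$ exactly when $r^2>0$. Thus the maximizer is unique when \eqref{eq:MS} fails, which proves part 1.

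Under \eqref{eq:MS} the maximizers are $z^\pm=(\pm r,\sigma/J)$, and $\nu^{z^\pm}=\nu_\pm$. In particular $(|x|,y)\to(r,\sigma/J)$ in $\rho_n$-probability. The sign of $x$ enters \eqref{eq:rho} only through the factor $e^{\beta S_nx}$. Hence, exactly,
\[
\rho_n\big(x>0\,\big|\,|x|,y\big)=\lambda\big(S_n|x|/r\big).
\]
Take any subsequence along which $S_n\to s\in\overline\R$. Along it $S_n|x|/r\to s$ in $\rho_n$-probability, so $\rho_n\to\lambda(s)\delta_{z^+}+(1-\lambda(s))\delta_{z^-}$. By \eqref{eq:lim}, $\mu_n\to\nu_s$. Since also $\nu_{S_n}\to\nu_s$ and $\overline\R$ is compact, part 2 follows.

In the third case the exponent in \eqref{eq:rho} is $n\beta\sigma_n(y+o(1))$, uniformly on $B$. Fix $\eps\in(0,1)$, and compare $\{y\le1-\eps\}$ with a fixed closed disc inside $B\cap\{y>1-\eps/2\}$. This gives
\[
\rho_n(y\le1-\eps)\le\exp\big(-n\beta\sigma_n(\eps/2-o(1))+O(n)\big)\to0 .
\]
So $\rho_n\to\delta_{(0,1)}$, and \eqref{eq:lim} is the zero sequence.
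\end{proof}

\subsection{Phases and chaotic size dependence}\label{sec:pfcsd}

\begin{proof}[Proof of Theorem~\ref{thm:csd}]
Suppose that $\E h_1^2=\infty$. Then $v_n:=\frac1n\sum_{i\le n}h_i^2\to\infty$ almost surely. For every $K$, the Cauchy--Schwarz inequality gives
\[
|m_n|\le K+\sqrt{v_n}\,\Big(\frac1n\sum_{i\le n}\ind(|h_i|>K)\Big)^{1/2}.
\]
Hence $\limsup m_n^2/v_n\le\PP(|h_1|>K)$ for every $K$, and so $m_n^2/v_n\to0$. Since $\sigma_n^2=v_n-m_n^2$, part 3 of Lemma~\ref{lem:det} applies.

If $\E h_1^2<\infty$, the field is almost surely strongly varying by the ergodic theorem, and part 1 or part 2 of Lemma~\ref{lem:det} applies. In the spin glass phase this gives $\mathcal G_\infty=\{\nu_s:s\in L(\{S_n\})\}$, with limits taken in $\overline\R$. By Lemma~\ref{lem:rec}, $L(\{S_n\})$ is the closure of $\{S_n:n\ge0\}$. It contains $S_0=0$, and it contains a non-zero point because $\sigma>0$.
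\end{proof}

\subsection{Occupation times of the positive half-line}\label{sec:pfocc}

In this subsection we use the setting of the appendix. In particular $S_n$ is defined for all $n\in\Z$, and $S_{k+n}=S_k+S_n\circ\theta^k$.

\begin{lemma}\label{lem:conc}
If $h$ is not a coboundary, then for every $K>0$,
\[
C_k:=\sup_{s\in\R}\#\{0\le n<k:|S_{-n}-s|\le K\}=o(k)\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
We have $C_{k+l}\le C_k+C_l\circ\theta^{-k}$. By Kingman's subadditive ergodic theorem, $C_k/k$ converges almost surely to $\lim\E C_k/k$. Also, $C_k^2$ is at most the number of pairs $0\le n,n'<k$ with $|S_{-n}-S_{-n'}|\le2K$. By stationarity and Lemma~\ref{lem:zero},
\[
\E C_k^2\le2k\sum_{n=0}^{k-1}\PP(|S_n|\le2K)=o(k^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
Since $S_n\circ\theta=S_{n+1}-h_1$, Lemma~\ref{lem:zero} shows that
\begin{equation}\label{eq:Tinv}
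T_N\circ\theta-T_N\to0\quad\text{almost surely}.
\end{equation}
So $\liminf T_N$ is almost surely constant. Suppose that this constant is positive, and fix $\eps$ with $0<\eps<\liminf T_N$. We will show that $h$ is a coboundary.

\medskip\noindent\emph{Step 1: a running quantile.}
Let $Y_N$ be the $\lceil\eps N\rceil$-th largest of $S_0,\dots,S_{N-1}$, and put $u:=\inf_{N\ge1}Y_N$. We have $Y_1=0$, and $Y_N>0$ for all large $N$ by the choice of $\eps$. Therefore $-\infty<u\le0$ almost surely. Define
\[
U_k:=S_k+u\circ\theta^k,\qquad k\in\Z .
\]
By construction, almost surely,
\begin{equation}\label{eq:quant}
\#\{k\le n<k+N:S_n\ge U_k\}\ge\eps N\qquad\text{for all }k\in\Z,\ N\ge1 .
\end{equation}

\medskip\noindent\emph{Step 2: the quantile is bounded above in the past.}
Choose $K$ with $\PP(u<-K)<\eps$. Call $k\ge1$ a record if $U_{-k}>U_{-n}$ for all $0\le n<k$. Suppose that $k$ is a record, that $0\le n<k$, and that $S_{-n}\ge U_{-k}$. Then
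\[
S_{-n}\ge U_{-k}>U_{-n}=S_{-n}+u\circ\theta^{-n}.
\]
So either $|S_{-n}-U_{-k}|\le K$ or $u\circ\theta^{-n}<-K$. Applying \eqref{eq:quant} to the window $\{-k,\dots,0\}$, we find that every record satisfies
\[
\eps(k+1)\le1+C_k+\#\{0\le n<k:u\circ\theta^{-n}<-K\}.
\]
By Lemma~\ref{lem:conc} and the ergodic theorem, the right side is $k\,\PP(u<-K)+o(k)$ almost surely. Hence there are only finitely many records, and
\[
v:=\sup_{k\le0}U_k<\infty\quad\text{almost surely}.
\]

\medskip\noindent\emph{Step 3: the coboundary equation.}
From $U_k\circ\theta=U_{k+1}-h_1$ we get $v\circ\theta=\sup_{k\le1}U_k-h_1\ge v-h_1$. Thus $w:=h_1+v\circ\theta-v$ is non-negative. The averages
\[
\frac1n\sum_{i=0}^{n-1}w\circ\theta^i=\frac{S_n+v\circ\theta^n-v}{n}
\]
converge almost surely to $\E w\in[0,\infty]$. The right side tends to $0$ in probability, because $h$ is centred and $v\circ\theta^n$ has the law of $v$. So $w=0$ almost surely, and $h$ is a coboundary with $g=-v$.

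\medskip
This contradiction proves $\liminf T_N=0$. Applied to $-h$, the result shows that $\{n:S_n<0\}$ has lower density zero. The set $\{n:S_n=0\}$ has density zero by Lemma~\ref{lem:zero}, so $\limsup T_N=1$.
\end{proof}

\subsection{Convergence of the metastates}\label{sec:pfmeta}

The states $\nu_s$ form a compact set. By Lemma~\ref{lem:det} there is therefore one event of probability one on which
\begin{equation}\label{eq:red}
F(\mu_n)-F(\nu_{S_n})\to0\qquad\text{for all }F\in C_b(\M(\R^\N)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
Let $h$ be a coboundary, so that $S_n=g\circ\theta^n-g$. By the ergodic theorem, $\frac1N\sum_{n\le N}\delta_{g\circ\theta^n}\to\pi$ almost surely. Together with \eqref{eq:red}, this gives $\okappa_N\to\kappa_*$. Almost surely the points $g\circ\theta^n$, $n\ge0$, lie in the support of $\pi$ and are dense in it. So the support of $\kappa_*$ is $\mathcal G_\infty$, by Theorem~\ref{thm:csd}.

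Now let $h$ not be a coboundary. The function $s\mapsto F(\nu_s)$ is continuous at $\pm\infty$. By \eqref{eq:red} and Lemma~\ref{lem:zero}, almost surely and for all $F$,
\[
\okappa_N[F]=T_NF(\nu_+)+(1-T_N)F(\nu_-)+o(1).
\]
So $\okappa_N\to\kappa_t$ along every subsequence on which $T_N\to t$, and hence $\dist(\okappa_N,\kappa_{T_N})\to0$. Since $|T_{N+1}-T_N|\to0$, Theorem~\ref{thm:occ} gives $L(\{T_N\})=[0,1]$. This identifies $L(\{\okappa_N\})$.

Suppose that $T_N\to\alpha$ in distribution along a subsequence. By \eqref{eq:Tinv}, Lemma~\ref{lem:ind} applies to $\chi(T_N)$ for every $\chi\in C([0,1])$. Hence $(h,T_N)\to(h,\alpha)$ in distribution, with $\alpha$ independent of $h$. The map $(h,t)\mapsto(h,\kappa_t^h)$ is continuous, so $(h,\okappa_N^h)\to(h,\kappa_\alpha^h)$. This map is also injective, so the law of the limit determines the law of $\alpha$. The converse therefore follows from the compactness of $\M([0,1])$.
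\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aw}]
Let $F\in C_b(\R^\N\times\M(\R^\N))$. By \eqref{eq:red} and dominated convergence,
\begin{equation}\label{eq:redK}
\mathcal K_n[F]=\E F(h,\nu_{S_n}^h)+o(1).
\end{equation}

Let $h$ be a coboundary. The Ces\`aro limit follows by taking expectations in Theorem~\ref{thm:ns}. The pairs $(h,S_n)$ are tight in $\R^\N\times\R$. So by \eqref{eq:redK}, every limit point of $\{\mathcal K_n\}$ is the law of $(h,\nu_S^h)$ for some finite random variable $S$, and it does not charge the pure states. If $h$ is mixing, then $(h,g,g\circ\theta^n)\to(h,g,g')$ in distribution, where $g'$ is an independent variable with law $\pi$. Then \eqref{eq:redK} gives $\mathcal K_n\to\PP\otimes\kappa_*$.

Let $h$ not be a coboundary. By Lemma~\ref{lem:zero}, the bounded positive sequence $\E(1+|S_n|)^{-1}$ has Ces\`aro limit zero. It therefore tends to zero along a set $D$ of density one. In the mixing case, Lemma~\ref{lem:mix} allows $D=\N$. Put $X_n:=\ind(S_n>0)$. Along $D$, \eqref{eq:redK} gives
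\[
\mathcal K_n[F]=\E\big[X_nF(h,\nu_+^h)+(1-X_n)F(h,\nu_-^h)\big]+o(1).
\]
Furthermore, $S_n\circ\theta=S_n+h_{n+1}-h_1$, so along $D$
\[
\PP(X_n\circ\theta\ne X_n)\le\PP(|S_n|\le|h_1|+|h_{n+1}|)\to0 .
\]
By Lemma~\ref{lem:ind} we may replace $X_n$ by its mean $p_n$ in the expectation. The remaining claims follow because $p\mapsto\PP\otimes\kappa_p$ is continuous and injective on $[0,1]$.
\end{proof}

\subsection{Construction of fields with prescribed weights}\label{sec:pfrange}

The field will be a sum of independent coboundaries, which we call levels. In a given volume one level dominates the others. It has a growing amplitude and a rapidly alternating sign, so that the sign of $S_n$ follows the sign of that level. For the amplitude we use the sum of sawtooth functions
\[
A_M(b):=\sum_{i=1}^M(b\bmod2^i)\in[0,2^{M+1}),\qquad 0\le b<2^M .
\]
This function has a small range, but it increases with high probability on almost all scales.

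\begin{lemma}\label{lem:saw}
Let $q\ge1$ be an integer with $\Lambda:=\log_2(2^M/q)\ge36$, and let $b$ be uniform on $\{0,\dots,2^M-1\}$. With probability at least $1-\Lambda^{-1/2}$,
\[
b+q<2^M\qquad\text{and}\qquad A_M(b+q)-A_M(b)\ge M/2 .
\]
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $2^k\ge q\sqrt\Lambda$. Then $k\le M$. The interval $(b,b+q]$ contains a multiple of $2^k$ with probability $q/2^k\le\Lambda^{-1/2}$. Suppose that it does not. Then $b+q<2^M$, and each of the $M-k+1>\Lambda-\frac12\log_2\Lambda$ terms with $i\ge k$ increases by $q$. The terms with $i<k$ decrease in total by less than $2^k<2q\sqrt\Lambda$. The increment is thus at least
\[
q\big(\Lambda-\tfrac12\log_2\Lambda-2\sqrt\Lambda\big)\ge q\Lambda/2 .
\]
Finally, $q\Lambda\ge\Lambda+q-1\ge\Lambda+\log_2q=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
\emph{Step 1: the field.}
For $j\ge256$ let $\mathcal L_j$ be a probability measure on $[0,1]$, and put
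\[
K_j:=\lfloor\tfrac18\log_2j\rfloor,\quad a_j:=2^{j(j-1)/2},\quad Q_j:=4^{K_{j+1}}a_{j+1},\quad w_j:=(j!)^{-1/2},\quad \ell_j:=\lceil a_j/j^2\rceil .
\]
Note that $a_{j+1}=2^ja_j$. Level $j$ is a stationary Markov chain $(t_j(n),P_j(n),c_j(n))_{n\in\Z}$. At a fixed time its three coordinates are independent, with the following laws:
\begin{itemize}
\item the clock $t_j$ is uniform on $\{0,\dots,Q_j-1\}$;
\item the block length $P_j$ is uniform on $\{2^ka_j:0\le k<K_j\}$;
\item the frequency $c_j$ has law $\mathcal L_j$.
\end{itemize}
At each step, with probability $1/Q_j$, the whole triple is resampled from this law. Otherwise $t_j$ increases by one modulo $Q_j$ and the other coordinates stay fixed. Each chain is mixing, because it forgets its past at a resampling. We take the levels independent, so their joint process is mixing.

At each time define the block index $b_j:=\lfloor t_j/P_j\rfloor$ and the integer $M_j:=\log_2(Q_j/P_j)\ge j$. Let $\xi_j:=1$ if $\lfloor c_j(b_j+1)\rfloor>\lfloor c_jb_j\rfloor$, and $\xi_j:=-1$ otherwise. Set
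\[
G_j:=w_jP_j\,\xi_j\,A_{M_j}(b_j),\qquad g_j(n):=\frac1{\ell_j}\sum_{i=0}^{\ell_j-1}G_j(n+i).
\]
Then $|G_j|$ and $|g_j|$ are at most $R_j:=2w_jQ_j$, and
\[
|g_j(n)-g_j(n-1)|\le\frac{2R_j}{\ell_j}\le\frac{4j^2\,2^j\,4^{K_{j+1}}}{\sqrt{j!}} .
\]
The right side is summable in $j$. Hence
\[
h_n:=\sum_j\big(g_j(n)-g_j(n-1)\big)
\]
is a bounded, centred, stationary and mixing field, and $S_n=\sum_j(g_j(n)-g_j(0))$.

From now on $P_j$, $c_j$ and $M_j$ denote the values at time $0$. The variable $G_j$ changes only at a resampling or at the end of a block. Since $P_j$ divides $Q_j$,
\begin{equation}\label{eq:const}
\PP\big(G_j\text{ is not constant on }[0,n]\,\big|\,P_j\big)\le\frac n{Q_j}+\frac n{P_j}\le\frac{2n}{P_j}.
\end{equation}
By stationarity, $\PP(g_j(n)\ne G_j(n))\le2\ell_j/a_j\le4/j^2$ for all $n$.

\medskip\noindent\emph{Step 2: the dominant level.}
For large $N$ define $j=j(N)$ by $2^{K_j}a_j\le N<2^{K_{j+1}}a_{j+1}$. Let $I:=j+1$ if $P_{j+1}\le N$, and $I:=j$ otherwise. Then $P_I\le N<P_{I+1}$, and
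\begin{equation}\label{eq:scales}
N/Q_I\le2^{-K_{j+1}},\qquad N/a_{j+2}\le2^{K_{j+1}-j-1}.
\end{equation}
For fixed $C>1$, each $P_i$ lies in $[N/C,CN]$ with probability at most $(1+2\log_2C)/K_i$. Using this for $i=j,j+1,j+2$, we get
\begin{equation}\label{eq:sep}
P_I/N\to0\quad\text{and}\quad N/P_{I+1}\to0\qquad\text{in probability}.
\end{equation}
We claim that for every $\delta\in(0,1)$,
\begin{equation}\label{eq:sign}
\max_{\delta N\le n\le N}\PP\big(\xi_I(n)\,S_n<\tfrac14I\,w_Ia_I\big)\to0 .
\end{equation}
Condition on all the block lengths $P_i$. They determine $I$, and they are independent of the initial clocks, the initial frequencies and the resampling times. By \eqref{eq:sep} we may assume that $P_I\le\delta N$. The estimates below are uniform in $n\in[\delta N,N]$.

\smallskip\emph{Higher levels.} By \eqref{eq:const}, the conditional probability that $g_i(n)\ne g_i(0)$ for some $i>I$ is at most
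\[
\sum_{i>I}\frac{2(N+\ell_i)}{P_i}\le\frac{2N}{P_{I+1}}+\sum_{i\ge j+2}\frac{2N}{a_i}+\sum_{i>j}\frac4{i^2}.
\]
This tends to zero in probability by \eqref{eq:scales} and \eqref{eq:sep}.

\smallskip\emph{Lower levels.} Since $R_{i+1}\ge2R_i$, the levels $i<I$ contribute to $|S_n|$ at most
\[
4R_{I-1}=8\sqrt I\,4^{K_I}w_Ia_I\le8I^{3/4}w_Ia_I .
\]
For large $N$ this is at most $\frac14Iw_Ia_I$.

\smallskip\emph{Level $I$.} With probability $1-o(1)$, this level is not resampled during $[0,N]$, and $g_I=G_I$ at the times $0$ and $n$. Put $b:=b_I(0)$ and $q:=\lfloor(t_I(0)+n)/P_I\rfloor-b$. The number $q$ depends only on $t_I(0)\bmod P_I$. It is therefore independent of $b$, which is uniform on $\{0,\dots,2^{M_I}-1\}$. We have $1\le q\le2n/P_I$, so $2^{M_I}/q\ge Q_I/(2N)$, which tends to infinity by \eqref{eq:scales}. By Lemma~\ref{lem:saw}, with probability $1-o(1)$ we have $b_I(n)=b+q$ and
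\[
\xi_I(n)\big(G_I(n)-G_I(0)\big)\ge w_IP_I\big(A_{M_I}(b+q)-A_{M_I}(b)\big)\ge\tfrac12Iw_Ia_I .
\]
The first inequality holds for either value of $\xi_I(0)$, because $A_{M_I}\ge0$. Together, the three estimates prove \eqref{eq:sign}.

\medskip\noindent\emph{Step 3: the limits.}
Since $iw_ia_i\to\infty$, \eqref{eq:sign} shows that $|S_N|\to\infty$ in probability. So $h$ is not a coboundary, and in particular it is not zero. Multiplying it by a positive constant gives it variance $\sigma^2$ and changes neither $T_N$ nor $p_N$. As $\delta$ is arbitrary, \eqref{eq:sign} also gives
\[
\E\Big|T_N-\frac1N\sum_{n=1}^N\ind(\xi_I(n)=1)\Big|\to0,\qquad p_N-\PP(\xi_I(N)=1)\to0 .
\]
Among the block indices $b,\dots,b+q-1$, exactly $\lfloor c_I(b+q)\rfloor-\lfloor c_Ib\rfloor$ have sign $+1$. This number differs from $c_Iq$ by less than one. By \eqref{eq:scales}, with probability $1-o(1)$ the clock of level $I$ is neither resampled nor wrapped around during $[0,N]$. On that event the frequency of $\xi_I(n)=1$ is within $3P_I/N$ of $c_I$, the two incomplete blocks included. Also, given the block lengths, $c_I$ and the absence of resampling, $b_I(N)$ is uniform. So $\xi_I(N)=1$ has conditional probability $2^{-M_I}\lfloor2^{M_I}c_I\rfloor$. We conclude that
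\[
T_N-c_I\to0\ \text{ in probability},\qquad p_N-\E c_I\to0 .
\]

If $\mathcal L_j=\mathcal L$ for all $j$, then $c_I$ has law $\mathcal L$. The first statement now follows from Theorems~\ref{thm:aw} and~\ref{thm:ns}. For the second statement, take a sequence $\{\mathcal L_j\}$ with every tail dense in $\M([0,1])$. For $N=2^{K_j}a_j$ we have $I=j$, so $c_I$ has law $\mathcal L_j$. Every $\mathcal L$ is thus obtained along a subsequence of these volumes.
\end{proof}

\subsection{Vector-valued spins}\label{sec:pfvector}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $X$ be the radial compactification of $\R^d$, obtained by adding a point $\infty u$ for each $u\in\mathbb S^{d-1}$. The map $s\mapsto\hat s:=s/(1+\|s\|)$ extends to a homeomorphism of $X$ onto the closed unit ball. For $s\in\R^d$ let $\tau_s$ be the probability measure on $\mathbb S^{d-1}$ with density proportional to $e^{\beta r\langle s,u\rangle}$, and let $\tau_{\infty u}:=\delta_u$. As in \cite{KK1}, put $\nu_s:=\int\tau_s(du)\,\nu_{\infty u}$. The map $s\mapsto\nu_s$ is continuous on $X$. It is injective, because the law of $\phi_1$ determines $\tau_s$ by Gaussian deconvolution.

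We first show that $\dist(\mu_n,\nu_{S_n})\to0$ almost surely. Put $\sigma_n^2:=\frac1n\sum_{i\le n}\|h_i-m_n\|^2$. Then \eqref{eq:rep} holds with $x\in\R^d$ and $y\in\R$. The vector $\zeta^n$ is now uniform on the sphere of radius $\sqrt n$ in the orthogonal complement of $e^n$ and the constant configurations. The same Gaussian argument as before shows that its scalar coordinates converge to independent Gaussian variables of variance $1/d$. The law of $z=(x,y)$ is proportional to
\[
\exp\Big(\frac{n\beta J}2\|x\|^2+\beta\langle S_n,x\rangle+n\beta\sigma_ny\Big)(1-\|z\|^2)^{(nd-d-3)/2}\,dz .
\]
It concentrates at the maximizers of $\frac{\beta J}2\|x\|^2+\beta\sigma y+\frac d2\ln(1-\|z\|^2)$. By strict concavity in $(\|x\|^2,y)$, these are the points with $\|x\|=r$ and $y=\sigma/J$, where $1-\|z\|^2=d/(\beta J)$. Given $(\|x\|,y)$, the direction of $x$ has exactly the law $\tau_{S_n\|x\|/r}$. Hence $\mu_n\to\nu_s$ along every subsequence on which $S_n\to s\in X$, which proves the claim.

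It remains to study the measures $\eta_N:=\frac1N\sum_{n\le N}\delta_{S_n}\in\M(X)$. If every coordinate of $h$ is a coboundary, the ergodic theorem shows that $\eta_N$ converges almost surely to a measure on $\R^d$. The limit is not a Dirac mass, since $\sigma>0$.

Suppose that some coordinate is not a coboundary. By Lemma~\ref{lem:zero}, $\|S_n\|\to\infty$ along a set of density one, so all limit points of $\{\eta_N\}$ are carried by the sphere at infinity. Fix a coordinate $a$ and $\eps>0$, and consider the open sets $O^\pm:=\{s\in X:\pm\hat s_a>\eps\}$. We claim that almost surely $\liminf_N\eta_N(O^\pm)=0$.
\begin{itemize}
\item If coordinate $a$ is not a coboundary, this follows from Theorem~\ref{thm:occ}.
\item If it is a coboundary, the upper density of $\{n:|(S_n)_a|>K\}$ tends to zero as $K\to\infty$. The set $\{n:\|S_n\|\le K/\eps\}$ has density zero. Since $S_n\in O^\pm$ forces $n$ into one of these two sets, the claim follows.
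\end{itemize}
If $\eta_N$ had a limit $\eta$, the portmanteau theorem would give $\eta(O^\pm)=0$ for all $a$ and all rational $\eps>0$. This is impossible for a probability measure on the sphere at infinity. So $\eta_N$, and with it $\okappa_N$, diverges almost surely.

In neither case does $\eta_N$ converge to a Dirac mass. Therefore $S_n$ does not converge in $X$, and $\mu_n$ does not converge.
\end{proof}

\appendix
\section{Appendix}

Let $\theta$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$. Let $h_1$ be a real random variable, and put $h_n:=h_1\circ\theta^{n-1}$. Define $S_n$ for $n\in\Z$ by $S_0=0$ and $S_n-S_{n-1}=h_n$.

\subsection{Recurrence and escape of ergodic sums}

The first two lemmas are classical, see \cite{At} and \cite{Sc} respectively.

\begin{lemma}\label{lem:rec}
If $h_1$ is integrable and centred, then almost surely $S_k\in L(\{S_n\}_{n\ge0})$ for every $k\ge0$.
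\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $A:=\{|S_n|\ge\eps\text{ for all }n\ge1\}$. The values $S_k(\omega)$ with $0\le k\le N$ and $\theta^k\omega\in A$ are $\eps$-separated. They lie in an interval of length $o(N)$, so $\PP(A)=0$ by the ergodic theorem. Hence, almost surely, for every $k$ and every $\eps>0$ there is $n>k$ with $|S_n-S_k|<\eps$. Iterating with $\eps/2,\eps/4,\dots$ gives infinitely many such $n$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $h$ is not a coboundary, then almost surely the set $\{n\ge1:|S_n|\le K\}$ has density zero for every $K$.
\end{lemma}

\begin{proof}
The map $(\omega,s)\mapsto(\theta\omega,s+h_1(\omega))$ preserves the product of $\PP$ and Lebesgue measure. By Birkhoff's theorem for $\sigma$-finite measures,
\[
F(\omega,s):=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\ind\big(|s+S_n(\omega)|\le K+1\big)
\]
exists almost everywhere, is integrable, and satisfies $F(\theta\omega,s+h_1(\omega))=F(\omega,s)$. By ergodicity, $\int F(\omega,s)\,ds$ is almost surely a finite constant $c$. If $c>0$, then the median
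\[
g(\omega):=\inf\Big\{t:\int_{-\infty}^tF(\omega,s)\,ds\ge\frac c2\Big\}
\]
satisfies $g\circ\theta=g+h_1$, which is excluded. So for almost every $\omega$ there is $s\in[-1,1]$ with $F(\omega,s)=0$, and the claim follows.
\end{proof}

The next lemma is a variant of a theorem of Aaronson and Weiss \cite{AaW}, which states that over a mixing transformation tightness along a subsequence implies tightness.

\begin{lemma}\label{lem:mix}
Let $\theta$ be mixing, and let $h_1$ be integrable and centred. If $h$ is not a coboundary, then $|S_n|\to\infty$ in probability.
\end{lemma}

\begin{proof}
Suppose that the events $A_n:=\{|S_n|\le K\}$ satisfy $\PP(A_n)\ge c>0$ for infinitely many $n$. For these $n$ and every $M$, the Cauchy--Schwarz inequality gives
\[
c^2M^2\le\E\Big(\sum_{k=0}^{M-1}\ind_{A_n}\circ\theta^k\Big)^2\le M+2M\sum_{k=1}^{M-1}\PP(A_n\cap\theta^{-k}A_n).
\]
We have $S_n\circ\theta^k-S_n=S_k\circ\theta^n-S_k$, so $|S_k\circ\theta^n-S_k|\le2K$ on $A_n\cap\theta^{-k}A_n$. By mixing, $(S_k,S_k\circ\theta^n)$ converges in distribution to two independent copies of $S_k$ as $n\to\infty$. The portmanteau theorem now yields
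\[
c^2\le\frac1M+\frac2M\sum_{k=1}^{M-1}(\PP\otimes\PP)\big(|S_k(\omega)-S_k(\omega')|\le2K\big)\qquad\text{for all }M.
\]
Lemma~\ref{lem:zero}, applied to the ergodic map $\theta\times\theta$, gives a measurable function $G$ with
\[
h_1(\omega)-h_1(\omega')=G(\theta\omega,\theta\omega')-G(\omega,\omega').
\]
The function $G(\omega,\omega'')-G(\omega',\omega'')-G(\omega,\omega')$ is invariant under the ergodic map $\theta\times\theta\times\theta$, so it is constant. Fixing a typical $\omega''$, we obtain $G(\omega,\omega')=g(\omega)-g(\omega')+\text{const}$ for some $g$. Thus $h_1-g\circ\theta+g$ takes the same value at almost every pair of points, so it equals a constant $C$. Then $S_n=g\circ\theta^n-g+nC$, and $S_n/n\to0$ forces $C=0$. This makes $h$ a coboundary, a contradiction.
\end{proof}

\subsection{Asymptotic independence}

The last lemma is the standard argument for mixing limit theorems, see \cite{Ea}.

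\begin{lemma}\label{lem:ind}
Let $\{X_n\}$ be uniformly bounded random variables such that $X_n\circ\theta-X_n\to0$ in probability. Then $\E[X_nY]-\E X_n\,\E Y\to0$ for every bounded random variable $Y$.
\end{lemma}

\begin{proof}
The sequence $X_n-\E X_n$ is bounded in $L^2$. Each of its weak limit points is centred and $\theta$-invariant, and hence vanishes. So the sequence converges weakly to zero.
\end{proof}

\end{document}
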